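# A COMBINED BOUND ON THE NUMBER OF DISJOINT T-JOINS IN A MULTIGRAPH

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $T$ be a set of $n$ vertices of a multigraph, with $n$ even. The size $\tau$ of a smallest $T$-cut is an upper bound for the maximum number $\nu$ of edge-disjoint $T$-joins. DeVos conjectured that $\nu\ge \frac23\tau-O(1)$, and Rizzi conjectured that $\nu\ge r-2$ in every $r$-graph. The known general bounds are $\lfloor \tau/3\rfloor$ and $\lfloor r/2\rfloor$. We prove that $\nu\ge\frac23\tau-\min\{n^3,\,C\tau^{5/6}\ln n\}$, and that $\frac23$ can be replaced by $1$ when all $T$-cuts have the same parity. Both coefficients are best possible. Thus DeVos's conjecture holds for each fixed $n$, and both conjectures hold asymptotically when $\ln n=o(\tau^{1/6})$.

## 1. The Result

A *graft* $(G,T)$ is a multigraph $G$ with a nonempty set $T$ of vertices, called *terminals*, such that $|T|$ is even. A *$T$-join* is an edge set whose vertices of odd degree are exactly the terminals. For $X\subseteq V(G)$, let $\partial(X)$ be the set of edges with exactly one end in $X$, and let $d(X)=|\partial(X)|$. We call $X$ *odd* or *even* according to the parity of $|X\cap T|$. When $X$ is odd, $\partial(X)$ is a *$T$-cut*.

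Let $\tau(G,T)$ be the minimum size of a $T$-cut, and $\nu(G,T)$ the maximum number of edge-disjoint $T$-joins. Every $T$-join meets every $T$-cut, so $\nu\le\tau$.

Call a graft *pure* if the sizes of all its $T$-cuts have the same parity. Taking symmetric differences shows that this is equivalent to $d(X)$ being even for every even $X$. The main examples are the *$r$-graphs*, the $r$-regular multigraphs of even order with $\tau=r$ for $T=V(G)$.

Without purity, a third of $\tau$ can be lost. Take four terminals, and for each triple of them add $m$ vertices adjacent to that triple. Then $\tau=3m$. A $T$-join uses two edges at each of at least two added vertices, so $\nu\le2m$. The following conjectures are recorded in [6].

**Conjecture A.** (DeVos) There is a constant $c$ such that every graft has $\nu\ge\frac23\tau-c$.

**Conjecture B.** (Rizzi) Every $r$-graph has $\nu\ge r-2$.

The fractional problem is completely understood.

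**Theorem A.** (Edmonds & Johnson [8]) If $\tau(G,T)\ge k>0$, there is a random $T$-join that contains each edge with probability at most $1/k$.

To our knowledge, the best general integral bounds are the following.

**Theorem B.** (DeVos & Seymour, see [6]) Every graft has $\nu\ge\lfloor\tau/3\rfloor$, and every $r$-graph has $\nu\ge\lfloor r/2\rfloor$.

Equality $\nu=\tau$ is known for certain pure grafts, including those with at most eight terminals [5] and planar ones with small $\tau$ [7], [11].

Conjecture B is an analogue of the Goldberg–Seymour Conjecture, now a theorem [3], by which an $r$-graph is a union of $r+1$ matchings. Those matchings need not be $T$-joins, and indeed Rizzi [20] constructed $r$-graphs with no two disjoint perfect matchings. We borrow instead from the proof of an earlier bound on the chromatic index $\chi'$, in terms of the rounded-up fractional chromatic index $\phi$.

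**Theorem C.** (Plantholt [18]) A multigraph with $n\ge3$ vertices and at least one edge has $\chi'\le\phi+\log_{3/2}\min\{(n+1)/3,\phi\}$.

Our result gives the conjectured coefficient in both problems.

**Theorem 1.** There is an absolute constant $C$ such that every graft with $n$ terminals satisfies
$$\nu\ \ge\ \tfrac23\,\tau-\min\{n^3,\ C\tau^{5/6}\ln n\},$$
and every pure graft with $n$ terminals satisfies
$$\nu\ \ge\ \tau-\min\{n^3,\ C\tau^{5/6}\ln n\}.$$

The number of nonterminals is unrestricted. The first term of the minimum proves Conjecture A for every fixed number of terminals. The second gives the following.

**Corollary.** For each $\gamma>0$ there is a $c>0$ such that a graft with at most $\exp(c\tau^{1/6})$ terminals has $\nu\ge(\frac23-\gamma)\tau$, and an $r$-graph of order at most $\exp(cr^{1/6})$ has $\nu\ge(1-\gamma)r$.

We do not prove either conjecture in full. Our error term is not an absolute constant, and when $\ln n$ is much larger than $\tau^{1/6}$, Theorem B remains the better bound.

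## 2. The Approach

Plantholt proves Theorem C by removing matchings and by splitting a multigraph, along a cut, into two shrunken multigraphs whose colorings can be recombined. Colors may be wasted, but each waste comes with a decrease in size by a constant factor. The total cost on any branch of the reduction is therefore logarithmic.

We use the same accounting, but split along small *even* cuts. (Small cuts are shrunk in a similar way in work on Steiner forests; see [2].) Packings on the two sides of an even cut need not fit together, so we reserve some paths on one side.

Let $G_X$ denote $G$ with the set $X$ shrunk to one vertex, and let $X^c=V(G)-X$. Loops are always deleted. Suppose $X$ is even and both $X$ and $X^c$ contain terminals. Let $z$ be the new vertex of $G_{X^c}$. A *fan* for $X$ is a set of $d(X)$ edge-disjoint paths in $G_{X^c}$ from $z$ to a single vertex $v\in X$.

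A *splitting* along $X$ replaces $(G,T)$ by two grafts:

1. the *outer graft* $(G_X,\,T-X)$;
2. the *inner graft*, obtained from the subgraph induced by $X$ by deleting the edges of a fan, with terminal set $T\cap X$.

The *cost* of the splitting is $\tau(G,T)$ minus the $\tau$-value of the inner graft.

**Lemma 1.** If both grafts of a splitting have $k$ disjoint joins, then $\nu(G,T)\ge k$. The $\tau$-value of the outer graft is at least $\tau(G,T)$. If $(G,T)$ is pure, so are both grafts.

**Proof.** Each edge of $\partial(X)$ starts exactly one path of the fan, and an outer join contains an even number of these edges. Add the corresponding paths to it. Every vertex of $X$, including $v$, now has even degree, so adding an inner join produces a $T$-join. The $k$ joins obtained in this way are disjoint.

Shrinking an even set to a nonterminal preserves the size and the type, odd or even, of each surviving cut. This proves the claims about the outer graft. If $(G,T)$ is pure, then $d(X)$ is even, so all degrees in the union of the fan are even. Deleting the fan from $G_{X^c}$ therefore changes no cut parity. ◊

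The proof of Theorem 1 has four parts. Part 1 shows that, unless the terminals are highly connected, there is a cheap splitting whose inner graft has at most half of them. Part 2 replaces a highly connected graft by a multigraph on its terminals, and is the source of the factor $\frac23$. Part 3 removes $T$-joins from that multigraph one at a time, lowering $\tau$ by little more than one per join. Part 4 adds up the costs.

## 3. Additional Background

Hypergraphs may have repeated hyperedges, and hyperedges with fewer than two vertices are discarded. A hyperedge *crosses* $A$ if it meets both $A$ and its complement. The number of such hyperedges is $d(A)$, and we write $d(x)$ for $d(\{x\})$. We have
$$d(A)+d(B)\ge d(A\cap B)+d(A\cup B),\qquad d(A)+d(B)\ge d(A-B)+d(B-A).\tag{1}$$
Let $\lambda(x,y)$ be the minimum of $d(A)$ over sets containing $x$ but not $y$. Then $\lambda(x,z)\ge\min\{\lambda(x,y),\lambda(y,z)\}$. If the vertex set contains $T$, then $\tau$ is the minimum of $d(A)$ over odd sets. Subscripts indicate the hypergraph when necessary.

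**Lemma A.** (Gomory & Hu [10]; see [9] for symmetric submodular functions) For every hypergraph there is a tree on its vertex set such that deleting any tree edge $xy$ leaves a component $X$ with $d(X)=\lambda(x,y)$.

We call this a *cut tree*, and $\lambda(x,y)$ the *weight* of $xy$. For any two vertices, $\lambda$ is the least weight on the tree path between them.

**Lemma B.** (Bérczi, Chandrasekaran, Király & Kulkarni [1]) The hyperedges containing a given vertex $w$ can be partitioned into groups so that replacing each group by its union, and then removing $w$, preserves $\lambda(x,y)$ for all $x,y\ne w$.

This follows from the Reduction Lemma of Chekuri and Korula [2]. In the incidence graph, replace $w$ by a clique on its neighbors, and delete or contract the clique edges while preserving all element-connectivities.

**Lemma C.** (Mader [16]) Let $w$ be a vertex of a multigraph, of degree other than $0$ or $3$ and incident with no cut edge. Then some two edges $wx,wy$ can be replaced by an edge $xy$ without changing $\lambda$ between vertices other than $w$.

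From now on $N\ge10$ and $L=\ln N$. A *cut* is a nonempty proper vertex set. When counting cuts, we identify a cut with its complement.

**Lemma D.** (Karger & Stein [14]) If a multigraph has at most $N$ vertices and $d(X)\ge\kappa>0$ for every cut, then for each integer $j\ge1$ at most $N^{2j}$ cuts have $d(X)\le j\kappa$.

**Lemma E.** (Karger [13]) There is a constant $C_1\ge1$ with the following property. If $H$ is as in Lemma D, $0<\delta<1$ and $C_1L/(\delta^2\kappa)\le p\le1$, then $H$ has a spanning subgraph $B$ with $|d_B(X)-p\,d_H(X)|\le\delta p\,d_H(X)$ for all $X$.

**Lemma F.** (after Cheriyan & Salavatipour [4]) Suppose a hypergraph has at most $N$ vertices and $d(X)\ge q\ge1$ for every cut. Keep each hyperedge independently with probability $p\ge12L/q$. The result is connected with probability at least $1-N^{-2}$.

**Proof.** In each of $\lceil11L\rceil$ independent rounds, pick each hyperedge with probability $1/q$. Overall, a hyperedge is picked with probability at most $p$. If a round starts with $c\ge2$ components, each is crossed by a picked hyperedge with probability more than $\frac12$. So the expectation of $c-1$ is multiplied by at most $\frac34$ in each round, and ends below $N^{-2}$. ◊

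We also use Hoeffding's inequality: a sum of at most $w$ independent $\{0,1\}$-variables deviates from its mean by $\varepsilon w$ or more in a given direction with probability at most $e^{-2\varepsilon^2w}$.

**Observation 1.** (Local connectivity controls $\tau$) Let $H$ and $H'$ be hypergraphs whose vertex sets contain $T$. If $\lambda_{H'}(x,y)\ge\lambda_H(x,y)-c$ for all distinct $x,y\in T$, then $\tau_{H'}\ge\tau_H-c$.

**Proof.** Delete the edges of weight less than $\tau_H$ from a cut tree of $H$. Each deleted edge separated two even sets, so all resulting components are even. An odd set of $H'$ must therefore separate two terminals $x,y$ of one component, and $\lambda_H(x,y)\ge\tau_H$. ◊

A multigraph $G$ *carries* a hypergraph $H$ on $S\subseteq V(G)$ if there are edge-disjoint connected subgraphs $G_e$, one for each hyperedge $e$, with $e\subseteq V(G_e)$. In that case $d_G(X)\ge d_H(X\cap S)$. If $H$ is a multigraph on $T$, then replacing edges by paths shows that $\nu(G,T)\ge\nu(H,T)$.

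**Observation 2.** (Removing nonterminals) For each $S\subseteq V(G)$, the multigraph $G$ carries a hypergraph $H$ on $S$ with $\lambda_H=\lambda_G$ on all pairs from $S$. If $(G,T)$ is pure, $\tau\ge2$ and $S=T$, then $H$ can be taken to be a multigraph.

**Proof.** For the first statement, apply Lemma B to each vertex outside $S$. For the second, note that nonterminals have even degree and no set has $d(X)=1$. So Lemma C applies at any nonisolated nonterminal. It preserves purity, and by Observation 1 it preserves $\tau\ge2$. Repeat until all nonterminals are isolated. ◊

## 4. Main Theorem

Put $\alpha=1$ if the given graft is pure, and $\alpha=\frac23$ otherwise. We restate the result in this notation.

**Theorem 1.** Every graft with $n$ terminals has $\nu\ge\alpha\tau-\min\{n^3,\,C\tau^{5/6}\ln n\}$.

### *Part 1 – Splitting at Small Cost*

Mader [17] showed that two vertices of a connected multigraph can be joined by a path whose deletion lowers the edge-connectivity by at most two. We need a statement of this kind for all local connectivities at once. We begin with the case in which the cut tree is a star.

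A *chain* is a sequence of distinct hyperedges in which consecutive members share a vertex. It *avoids* $s$ if these shared vertices can all be chosen different from $s$.

**Star Lemma.** Let $H$ be a hypergraph with a vertex $u$ such that $\lambda(x,u)=d(x)$ for all $x\ne u$. Let $s,h\ne u$ be vertices, possibly equal, and let $e,f$ be distinct hyperedges containing $s$. Then there is a chain $P$ from $e$ to $f$ avoiding $s$ such that

(i) no vertex lies in more than two members of $P$;

(ii) $\lambda_{H-P}(x,u)\ge d_H(x)-2$ for $x\in\{s,h\}$;

(iii) $\lambda_{H-P}(x,u)\ge d_H(x)-6$ for every other $x\neq u$.

**Proof.** Call the vertices outside $\{u,s,h\}$ *ordinary*. We use induction on their number.

Suppose there are none. If $e$ and $f$ share a vertex other than $s$, take $P=(e,f)$. Otherwise $h\ne s$, and $e,f$ are $\{s,h\}$ and $\{s,u\}$. Since $d(\{s,h\})\ge\lambda(s,u)=d(s)$, there are at least as many copies of $\{h,u\}$ as of $\{s,h\}$. Let $P$ consist of $e$, $f$ and one copy of $\{h,u\}$. In both cases at most two members of $P$ cross any cut, which proves the claim.

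Now let $w$ be an ordinary vertex with $d(w)$ least. Remove it by Lemma B to obtain $H'$, regarding each hyperedge that misses $w$ as a group by itself. For $x\ne u,w$ we have
$$d_H(x)\ge d_{H'}(x)\ge\lambda_{H'}(x,u)=d_H(x).$$
So $H'$ satisfies the hypothesis with the same degrees, and the hyperedges containing $s$ give distinct hyperedges of $H'$. Let $P'$ be the chain given by induction between the images of $e$ and $f$.

Let $Q$ be the set of hyperedges of $H$ in the groups forming $P'$. Among these, only $e$ and $f$ contain $s$. Two members of one group share $w$, so $Q$ contains a chain from $e$ to $f$ avoiding $s$. A shortest such chain $P$ satisfies (i).

If a hyperedge of $H'-P'$ crosses $A-\{w\}$, then some member of its group crosses $A$, and that member is not in $Q$. This gives (ii) and (iii) for all $x\ne w$.

Finally, let $w\in A$ and $u\notin A$. If $A$ contains another ordinary vertex $x$, then $d_{H-P}(A)\ge d_H(x)-6\ge d_H(w)-6$. Otherwise $A\subseteq\{w,s,h\}$, and (i) gives $d_{H-P}(A)\ge d_H(A)-6\ge d_H(w)-6$. ◊

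In the next proof $h$ represents the largest branch of a tree, as in the heavy paths of [21]. The extra loss in (iii) is then paid only when the number of vertices is halved.

**Path Lemma.** Let $a\ne b$ be vertices of a connected hypergraph $H$ of order $n$. There is a set $P$ of hyperedges connecting $a$ to $b$ such that, for all distinct $x,y$,
$$\lambda_{H-P}(x,y)\ge\lambda_H(x,y)-(2+4\log_2n).$$

**Proof.** Form $H^+$ by adding a vertex $z$ and edges $za,zb$. In this proof $d$ refers to $H^+$. Since $\lambda(z,a)=2=d(z)$, a cut tree has an edge $zu_0$ of weight $2$, and its other edges at $z$ have weight at most $2$. Reattaching those other edges to $u_0$ gives a cut tree in which $z$ is a leaf. Root it at $z$.

For $u\ne z$, let $X_u$ consist of $u$ and its descendants, and let $Z_u$ be its complement. If $u$ has children, call one child $c$ with $|X_c|$ largest *heavy* and the others *light*. Form $H_u$ from $H^+$ by shrinking $Z_u$ to a vertex $s$, and shrinking $X_c$ for each child $c$. By the definition of a cut tree, $H_u$ satisfies the hypothesis of the Star Lemma. Let $h$ represent the heavy child, or let $h=s$ if there is no child.

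Starting with $P=\{za,zb\}$, process the vertices $u\neq z$ from $u_0$ downward. Let $p_u$ be the number of members of $P$ crossing $X_u$ when $u$ is reached. If $p_u\le1$, add nothing. If $p_u=2$, apply the Star Lemma in $H_u$ to those two hyperedges, and add the chain to $P$.

By (i), the added hyperedges lie inside $X_u$, and $p_c\le2$ for every child $c$. Later additions lie inside a single shrunken set of $H_u$, so they do not appear in $H_u$.

If $p_u=2$, the two hyperedges crossing $X_u$ are joined by a chain in $P$ whose shared vertices lie in $X_u$. This follows by induction from the leaves, because consecutive members of the chain in $H_u$ either share $u$ or are the two members of $P$ crossing some $X_c$. Taking $u=u_0$ shows that $P-\{za,zb\}$ connects $a$ to $b$.

Let $g$ be the cut function of $H^+-P$. Suppose $A$ omits $u$ and is a union of shrunken sets of $H_u$. For each child $c$ of $u$,
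$$g(A)\ge d(X_u)-p_u=g(X_u)\ \text{ if }Z_u\subseteq A,\qquad g(A)\ge d(X_c)-p_u-\ell_c\ \text{ if }X_c\subseteq A,\tag{2}$$
where $\ell_c=0$ for heavy $c$ and $\ell_c=4$ for light $c$. For $p_u=2$ this is the Star Lemma. For $p_u\le1$ it holds because $H_u$ loses only $p_u$ hyperedges.

**Claim 1.** If $u\in A\subseteq X_u$, then $g(A)\ge g(X_u)$.

**Proof of Claim 1.** Assume the claim for each child $c$ of $u$. By (1), for any set $A$ the following change does not increase $g$:
$$\text{replace $A$ by $A\cup X_c$ if $c\in A$, and by $A-X_c$ if $c\notin A$.}\tag{3}$$
Make this change for every child, and apply the first part of (2) to the complement of the resulting set. ◊

Let $m_u$ be the maximum of $d(X_u)-g(A)$ over sets $A$ that contain $X_u$ and omit the parent of $u$. Thus $m_{u_0}=2$.

**Claim 2.** If $c$ is a child of $u\ne z$, then $m_c\le m_u+\ell_c$.

**Proof of Claim 2.** Let $X_c\subseteq A$ and $u\notin A$. Let $u'$ be the parent of $u$. Every $B$ with $u'\in B\subseteq Z_u$ satisfies
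$$g(B)\ge d(X_u)-m_u=g(Z_u)-(m_u-p_u).$$
Replace $A$ by $A\cup Z_u$ if $u'\in A$, and by $A-Z_u$ otherwise. By (1), this raises $g$ by at most $m_u-p_u$. Then apply (3) to the other children of $u$. The second part of (2) now shows that the original set satisfies $g(A)+m_u-p_u\ge d(X_c)-p_u-\ell_c$. ◊

A light child $c$ of $u$ has $|X_c|\le|X_u|/2$. Hence $m_c\le2+4\log_2n$ for every $c$. By (3), deleting $P$ lowers the connectivity between $c$ and its parent by at most $m_c$. Taking minima along tree paths gives the same bound for all pairs of vertices of $H$. Since $za,zb\in P$, the set $P-\{za,zb\}$ is as required. ◊

**Fan Lemma.** Let $H$ be a hypergraph of order at most $n$ with $\lambda(z,v)\ge k$. There is a set $R$ of hyperedges with $\lambda_R(z,v)\ge k$ whose deletion lowers each $\lambda(x,y)$ by at most $k(2+4\log_2n)$.

**Proof.** Start with $R$ empty. It suffices to increase $j=\lambda_R(z,v)$, when $j<k$, at a further loss of at most $2+4\log_2n$.

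Call $A$ *tight* if $z\in A$, $v\notin A$ and $d_R(A)=j$. By (1), unions and intersections of tight sets are tight. Allow a *free move* from $x$ to $y$ if every tight set containing $x$ contains $y$. Allow a *paid move* between any two vertices of one component of $H-R$.

Let $W$ be the set reachable from $z$, and suppose $v\notin W$. Each $x\in W$ lies in a tight set, since otherwise it has a free move to $v$. The least tight set containing $x$ is contained in $W$, so $W$ is tight. But $W$ is a union of components of $H-R$. Thus $d_H(W)=j<k$, a contradiction.

A shortest sequence of moves from $z$ to $v$ has at most one paid move in each component. For each paid move, apply the Path Lemma to its ends within that component, and add the resulting hyperedges to $R$. The sequence can leave a tight set only by a paid move, so $\lambda_R(z,v)$ increases. The components are distinct, so the losses do not add. ◊

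**Proposition 1.** Suppose $(G,T)$ has $n$ terminals, $\tau\ge q$, and two terminals have $\lambda(x,y)<q$. Then there is a splitting of cost at most $q(2+4\log_2n)$ whose inner graft has at most $n/2$ terminals.

**Proof.** Some set $X$ has $d(X)<q$ and $0<|X\cap T|\le n/2$. Choose $X$ minimal under inclusion. It is even because $q\le\tau$. Let $z$ be the new vertex of $G_{X^c}$, and let $v\in X\cap T$. Minimality gives $\lambda(z,v)=d(X)$ in $G_{X^c}$.

Apply Observation 2 to $G_{X^c}$ with $S=(X\cap T)\cup\{z\}$. Apply the Fan Lemma to the resulting hypergraph $H$ with $k=d(X)$. By Menger's theorem, the subgraphs that carry $R$ contain a fan. The remaining edges carry $H-R$ and leave $z$ isolated. Since $\tau(G_{X^c},X\cap T)\ge\tau(G,T)$, Observation 1 gives the bound on the cost. ◊

### *Part 2 – From Hyperedges to Edges*

A random pair from a three-element hyperedge crosses any given cut of that hyperedge with probability $\frac23$. The same is achievable for hyperedges of every size.

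**Matching Lemma.** Let $e$ be a set of at least two vertices of a connected multigraph $F$. There is a random matching $M_e$ on $e$, always carried by $F$, such that each nonempty proper subset of $e$ is crossed by $M_e$ with probability at least $\frac23$.

**Proof.** Take a spanning tree of $F$, and attach a new leaf to each vertex of $e$ to represent it. Repeatedly prune all other leaves. Suppress vertices of degree two, and expand vertices of degree more than three by inserting new edges. We obtain a tree with leaf set $e$ whose other vertices have degree three. Disjoint paths between its leaves correspond to edge-disjoint paths in $F$.

Choose a proper edge-coloring of this tree with colors $1,2,3$ uniformly at random, and delete color $3$. The remaining edges form disjoint paths between leaves. Let $M_e$ pair the ends of these paths.

Label the leaves red and blue, using both labels. Call a path *mixed* if it joins a red leaf to a blue leaf. A *branch* consists of an edge, its *stem*, together with everything on one side of that edge. For a branch, define three probabilities:

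- $g_0$, that it contains no mixed path, given that the stem is deleted;
- $g_R$, that it contains no mixed path and the path entering along the stem ends at a red leaf, given that the stem is kept;
- $g_B$, the same with blue in place of red.

Clearly $g_R+g_B\le1$. The triple $(g_0,g_R,g_B)$ is $(1,1,0)$ if all leaves of the branch are red, and $(1,0,1)$ if all are blue. If the branch divides into two branches, their colorings are independent given the colors of their stems. Marking these two branches by primes, we get
$$g_0=g_R'g_R''+g_B'g_B'',\qquad 2g_R=g_R'g_0''+g_0'g_R''.$$

We show by induction that a branch with a blue leaf has $g_0+2g_R\le1$. This is clear for a single blue leaf. If one of the two smaller branches, say the second, is all red, then $g_0+2g_R=g_0'+2g_R'\le1$. If both have blue leaves, put $x=g_R'$ and $y=g_R''$. Then
$$g_0+2g_R\le xy+(1-x)(1-y)+x(1-2y)+(1-2x)y=1-2xy\le1.$$

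Finally, take the branch leading away from a red leaf. The probability that the whole tree has no mixed path is $\frac13g_0+\frac23g_R\le\frac13$. ◊

For $0<q\le r$, put $w(Y)=r$ for odd cuts $Y$ of $T$, and $w(Y)=q$ for even cuts. A hypergraph on $T$ is *$(q,r)$-connected* if $d(Y)\ge w(Y)$ for every cut.

**Proposition 2.** Let $q\le r\le N$ be positive integers, let $|T|\le N$, and suppose $\varepsilon=10Lq^{-1/3}\le\frac1{30}$. If $G$ carries a $(q,r)$-connected hypergraph on $T$, then it carries a $(\beta q,\beta r)$-connected multigraph on $T$, where $\beta=\frac23-5\varepsilon$.

**Proof.** A hypergraph may have too many small cuts for a union bound. We first set aside two samples that dispose of most cuts.

Let $k=\lfloor\varepsilon q/(12L)\rfloor$, and note that $\varepsilon q\ge\varepsilon^3q=1000L^3$. Independently, give each hyperedge at most one label $(i,j)$, where $i\in\{1,2\}$ and $1\le j\le k$. Each label has probability $\varepsilon/k$. Let $E_i$ be the set of hyperedges whose label begins with $i$. By Lemma F, with probability at least $1-1/N$ all $k$ label classes in $E_i$ are connected on $T$.

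Suppose they are. Consider a multigraph on $T$ with $c\ge2$ components. Each component is crossed by a hyperedge of any given class. By the Matching Lemma, some choice of matchings for that class crosses at least $2c/3$ of the components. Adding these matchings leaves at most $2c/3$ components. So $\lceil\log_{3/2}N\rceil\le3L$ classes yield a connected multigraph on $T$.

It follows that $E_i$ yields a multigraph $B_i$ with edge-connectivity at least
$$\lfloor k/(3L)\rfloor\ge\kappa:=\varepsilon q/(150L^2).$$
Choose $B_i$ using only the classes in $E_i$. Let $\mathcal Y_i$ be the family of cuts with $d_{B_i}(Y)<w(Y)$. If some class in $E_i$ is not connected, put $\mathcal Y_i=\emptyset$. By Lemma D, for each $w\in\{q,r\}$ the number of $Y\in\mathcal Y_i$ with $w(Y)=w$ is at most
$$N^{2\lceil w/\kappa\rceil}\le\exp\big(600L^3w/(\varepsilon q)\big)\le e^{\varepsilon^2w}.\tag{4}$$

For each cut $Y$, fix in advance a set $D_Y$ of exactly $w(Y)$ hyperedges crossing it. Given the classes in $E_i$, every other hyperedge lies in $E_{3-i}$ independently with probability $\varepsilon/(1-\varepsilon)\le2\varepsilon$. By (4) and Hoeffding's inequality, except with probability $2e^{-\varepsilon^2q}$,
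$$|D_Y\cap E_{3-i}|\le3\varepsilon w(Y)\quad\text{for all }Y\in\mathcal Y_i.$$
Since $2/N+4e^{-\varepsilon^2q}<1$, we can fix labels for which this holds for both $i$ and all classes are connected.

Now choose $M_e$ independently for each unlabeled hyperedge $e$. If $Y\in\mathcal Y_1\cap\mathcal Y_2$, then at least $(1-6\varepsilon)w(Y)$ members of $D_Y$ are unlabeled. The expected number of their matchings that cross $Y$ is at least $(\frac23-4\varepsilon)w(Y)$. By (4) and Hoeffding's inequality, some outcome gives at least $\beta w(Y)$ crossing matchings for all these $Y$.

Every other cut has at least $w(Y)$ edges in $B_1$ or in $B_2$. So the union of $B_1$, $B_2$ and the chosen matchings is the required multigraph. ◊

### *Part 3 – Removing T-Joins*

We choose each join inside a sparse sample, so that it cannot take much from any one cut. A similar use of sampling for matchings is described in [12]. The successive choices are guided by a pessimistic estimator [19].

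**Proposition 3.** There is an absolute constant $C_2$ with the following property. If $H$ is a $(q,r)$-connected multigraph on $T$, where $0<q\le r\le N$ are real and $|T|\le N$, then
$$\nu(H,T)\ge r-C_2\,r^{3/4}(Lr/q)^{1/2}.$$

**Proof.** Put $K=r/q$ and $\delta=(128C_1K^2L^2/r)^{1/4}$. We show that $\nu\ge r-115\delta r$.

**Claim 3.** If $\delta\le\frac1{100}$, then $H$ has at least $r/2-6\delta r$ disjoint $T$-joins whose removal leaves a $(q/2,r/2)$-connected multigraph.

**Proof of Claim 3.** Set
$$\eta=\frac{32KL}{\delta},\qquad p=\frac{\delta}{2\eta},\qquad \theta_t=1-\delta-\frac{(1+7\delta)t}{r},\qquad m=\left\lfloor\frac{(\frac12-\delta)r}{1+7\delta}\right\rfloor.$$
Then $p\le\delta/4$ and $\theta_m\ge\frac12$. Since $\delta r\ge1$, we also have $m\ge r/2-6\delta r$.

Let $H_t$ be what remains after $t$ removals. Let $d_t$ be its cut function, and put $u_t(Y)=d_t(Y)/w(Y)$. For $0\le t\le m$ we maintain
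$$\Phi_t:=\sum_{\text{cuts }Y}e^{-\eta(u_t(Y)-\theta_t)}\le\frac{t+1}{N}.\tag{5}$$
The right side is at most $1$. So (5) implies $u_t(Y)\ge\theta_t\ge\frac12$ for all $Y$, and the case $t=m$ proves the claim.

Whenever $H_t$ is $(q/2)$-edge-connected, we can group its cuts by $j=\lfloor2d_t(Y)/q\rfloor$ and apply Lemma D. This gives
$$\sum_Ye^{-\eta\delta u_t(Y)/2}\le\sum_YN^{-16d_t(Y)/q}\le\sum_{j\ge1}N^{2j+2-8j}\le\frac1N.\tag{6}$$

Call $Y$ *far* at time $t$ if $u_t(Y)\ge\theta_t+\delta$, and *near* otherwise. Since $\theta_t\le1-\delta$, a far cut has $u_t(Y)-\theta_t\ge\delta u_t(Y)$. All cuts are far at time $0$, so (6) gives (5) for $t=0$.

Suppose (5) holds for some $t<m$. Our parameters satisfy $p=2C_1L/(\delta^2q)$, so Lemma E applies to $H_t$. It gives a subgraph $B$ with $\tau(B,T)\ge(1-\delta)p\theta_tr$. Let $J$ be the random $T$-join of $B$ from Theorem A, and put $\xi(Y)=d_J(Y)/w(Y)$. Then
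$$\xi(Y)\le2p\,u_t(Y),\qquad \mathbb E\,\xi(Y)\le\frac{(1+3\delta)u_t(Y)}{\theta_tr}.$$

Set $H_{t+1}=H_t-J$. A cut that was far satisfies
$$u_{t+1}(Y)-\theta_{t+1}\ge(\delta-2p)u_t(Y)\ge\delta u_t(Y)/2.$$
By (6), these cuts contribute at most $1/N$ to $\Phi_{t+1}$.

A near cut has $u_t(Y)\le1$ and $u_t(Y)/\theta_t\le1+2\delta$. Hence $\eta\xi(Y)\le\delta$, and
$$\mathbb E\,e^{\eta\xi(Y)}\le1+(1+\delta)\eta\,\mathbb E\,\xi(Y)\le e^{(1+7\delta)\eta/r}=e^{\eta(\theta_t-\theta_{t+1})}.$$
Its term therefore does not increase in expectation. Some choice of $J$ thus has $\Phi_{t+1}\le\Phi_t+1/N$. ◊

Apply Claim 3 repeatedly. After $i$ applications, $K$ is unchanged and the other parameters are $r_i=2^{-i}r$ and $\delta_i=2^{i/4}\delta$. Stop at the first $i\ge0$ with $\delta_i>\frac1{100}$. Then $r_i\le100\delta_ir_i\le100\delta r$. The number of joins found is at least
$$r-r_i-6\delta r\sum_{j\ge0}2^{-3j/4}\ \ge\ r-115\delta r.\qquad◊$$

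### *Part 4 – Adding Up the Costs*

Let $(G,T)$ be a graft with $n$ terminals. The theorem is trivial for $\tau\le1$, so assume $\tau\ge2$.

**Claim 4.** $\nu\ge\alpha\tau-n^3$.

**Proof of Claim 4.** Put $b=\binom n2$. We first find a multigraph $H$ on $T$, carried by $G$, with $\tau(H,T)\ge\alpha\tau-bn/2$. In the pure case, Observations 1 and 2 supply it.

In the other case they supply a hypergraph on $T$ whose odd cuts have size at least $\tau$. Let $x\in\mathbb R^b$ be the sum of the expected incidence vectors of the matchings $M_e$. By the Matching Lemma, $x$ gives weight at least $\frac23\tau$ to every odd cut. Consider the feasible system
$$y\ge0,\qquad\sum_My_{e,M}=1\ \text{ for each }e,\qquad\sum_{e,M}y_{e,M}\mathbf 1_M=x,$$
where $M$ ranges over the possible values of $M_e$. In a basic solution, at most $b$ hyperedges have more than one positive variable. Discard these, and take the selected matching for every other hyperedge. A discarded hyperedge contributed at most $n/2$ to any cut, so this gives $H$.

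View $H$ as a simple graph with integer capacities. By Theorem A it has a fractional packing of $T$-joins of value $\tau(H,T)$. A basic optimal packing has at most $b$ positive weights. Rounding them down gives $\nu\ge\alpha\tau-bn/2-b\ge\alpha\tau-n^3$. ◊

**Claim 5.** With $N=\max\{n,\tau,10\}$, we have $\nu\ge\alpha\tau-O(\tau^{5/6}L)$, where the implied constant is absolute.

**Proof of Claim 5.** We may assume $\tau^{1/6}\ge300L$, since otherwise the bound is trivial. Fix
$$q=\lceil\tau^{5/6}/L\rceil,\qquad c=q(2+4\log_2N),\qquad r=\lfloor\tau-c\log_2n\rfloor.$$
Then $r\ge\tau-22\tau^{5/6}L\ge q\geq 2$. Also, $\varepsilon=10Lq^{-1/3}$ satisfies $\varepsilon\le10L\tau^{-1/6}\le\frac1{30}$.

Starting from $(G,T)$, split by Proposition 1 whenever a graft has two terminals with $\lambda<q$. Every graft $(G',T')$ that arises satisfies
$$\tau(G',T')\ge r+c\log_2|T'|.$$
This holds at the start. Passing to an outer graft does not lower $\tau$. Passing to an inner graft lowers it by at most $c$, and at least halves the number of terminals. In particular, the hypothesis $\tau\ge q$ of Proposition 1 always holds.

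Both grafts of a splitting have fewer terminals than their parent, so the process ends. In each final graft, $\tau(G',T')\ge r$ and all pairs of terminals have $\lambda\ge q$. By Observations 1 and 2, it carries a $(q,r)$-connected hypergraph on its terminals.

If $(G,T)$ is pure, so is each final graft, and this hypergraph can be taken to be a multigraph. Otherwise, apply Proposition 2. In either case Proposition 3 gives
$$\nu(G',T')\ge(\alpha-5\varepsilon)r-C_2\,\tau^{3/4}(L\tau/q)^{1/2}\ge\alpha\tau-O(\tau^{5/6}L).$$
By Lemma 1, the same bound holds for $(G,T)$. ◊

If $\tau\le n^4$, then $L\le4\ln n$, and Claim 5 gives $\nu\ge\alpha\tau-C\tau^{5/6}\ln n$. If $\tau>n^4$, then $n^3\le\tau^{5/6}$, and this inequality follows from Claim 4. Together with Claim 4, it proves Theorem 1. ◊

Two comments on the error term are in order. First, we have not optimized the exponent $\frac56$. It comes from balancing the cost $qL^2$ of the splittings against the loss in Proposition 3.

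Second, the natural next step is to remove the factor $\ln n$, which would give both conjectures asymptotically for all grafts. A version of Lemma E with no logarithm, for $p=\frac12$, is conjectured in [15]. That alone would not suffice here, since logarithms also enter through the splittings, the union bounds in Part 2 and the estimator (5).
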